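\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{Hirose's duality for arbitrarily many punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11G55, 33D15}
\keywords{duality, iterated $q$-integrals, multiple polylogarithms, connected sums}

\begin{abstract}
We construct a $q$-discretization of iterated integrals on the projective line with any number of punctures, and prove that it satisfies duality exactly on every finite lattice.
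The duality of convergent hyperlogarithms along a circular arc, under any M\"obius transformation reversing the arc, is a limit of these identities.
The case of four punctures is Hirose's conjecture, recently proved by Seki.
\end{abstract}
\maketitle

\section{Introduction}
Let $\gamma$ be a circular arc in $\bbP^1(\bbC)$ from $A$ to $D$, and let $\varphi$ be a M\"obius transformation that maps $\gamma$ onto itself and exchanges its endpoints.
A change of variables gives the \emph{duality}
\begin{equation}\label{eq:classical}
\int_\gamma\omega_1\cdots\omega_k=\int_\gamma(-\varphi^*\omega_k)\cdots(-\varphi^*\omega_1)
\end{equation}
for convergent iterated integrals.
Here the variable of $\omega_1$ is the one nearest to $A$, and each $\omega_i$ is a linear combination of the forms
\[
\omega_{u,v}=\left(\frac{1}{t-u}-\frac{1}{t-v}\right)\mathrm{d}t,\qquad u,v\in\bbP^1(\bbC),
\]
with $1/(t-\infty)=0$.
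For $\gamma=[0,1]$ and $\varphi(t)=1-t$, this is the duality of multiple zeta values and, more generally, of multiple polylogarithms in several variables \cite{BBBL}.
For $\varphi(t)=(1-t)/(1+t)$ and the six punctures $0,\pm1,\pm\sqrt{-1},\infty$, it comes from the octahedral group, which Zhao~\cite{Zhao} used to find nonstandard relations of level four.

The known $q$-analogues of \eqref{eq:classical} involve at most four punctures, as far as we are aware.
Bradley~\cite{Bradley} treated multiple zeta values, and Yamamoto~\cite{Yamamoto} treated multiple polylogarithms in one variable.
Hirose~\cite{Hirose} then considered four punctures $A,B,C,D$ with $\varphi(B)=C$.
He replaced the integral by a sum over the finite lattice $t_n=Aq^{-n}$ $(0\leq n\leq N)$, where $t_N=D$, and conjectured that duality remains exact if the poles are multiplied by suitable powers of $q$.
Seki~\cite{Seki} proved this conjecture.
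In several variables, Kawamura, Maesaka, and Seki~\cite{KMS} proved the classical duality by manipulating infinite series.
Hirose, Matsusaka, and Seki~\cite{HMS} discretized a different identity, namely the equality between the series and the integral.

There is a simple obstruction to adding a fifth puncture $E$ to Hirose's construction.
Let $q,A,B,C,E$ be indeterminates and $N\geq2$.
As a function of $E$, a shifted lattice sum for $\omega_{B,E}$ has all its poles in $Aq^{\bbZ}$.
A shifted lattice sum for the dual form $\omega_{\varphi(E),C}$ has $N+1$ poles in $\varphi(Aq^{\bbZ})$.
But $y=\varphi(x)$ means
\[
(B+C)(AD-xy)+BC(x+y-A-D)+(A+D)xy-AD(x+y)=0,
\]
which for $x,y\in Aq^{\bbZ}$ forces $\{x,y\}=\{A,D\}$.
Thus no choice of shifts works, even in length one.

In this paper, we remove the restriction on the number of punctures.
The additional punctures are not poles of the summands.
They are encoded by $q$-hypergeometric weights between two summation indices, and they appear as poles only in the limit $q\to1$.

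We first fix the notation, which extends that of \cite{Seki}.
Let $N\geq0$, let $q,A,B,C$ be algebraically independent over $\bbQ$, and put $D\coloneqq Aq^{-N}$ and $t_n\coloneqq Aq^{-n}$.
A \emph{letter} is a symbol $(uv;\lambda,\mu)$.
Its \emph{type} $uv$ is one of the six symbols $AB$, $AC$, $AD$, $BC$, $BD$, $CD$, and $\lambda,\mu$ are parameters.
A word $w$ is a sequence of $k\geq1$ letters.
We write $\lambda_i,\mu_i$ for the parameters of its $i$th letter and regard them as further indeterminates, unless values are specified.
The word is \emph{admissible} if the type of its first letter does not contain $A$ and the type of its last letter does not contain $D$.

The dual word $\tau(w)$ is obtained by reversing $w$ and changing the types by
\[
AB\leftrightarrow CD,\qquad AC\leftrightarrow BD,\qquad AD\mapsto AD,\qquad BC\mapsto BC.
\]
Each letter keeps its parameters.
The dual of an admissible word is admissible.

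Let $\#_{uv}$ count the letters of type $uv$, and let $\#_{\hat X}$ count the letters whose type does not contain $X$.
For $0\leq i\leq k$, write $w=w_{\leq i}w_{>i}$, where $w_{\leq i}$ has length $i$.
Define $\sigma_i=(A_i,B_i,C_i,D_i)$ by
\begin{equation}\label{eq:states}
\begin{aligned}
A_i&\coloneqq Aq^{\#_{\hat A}(w_{\leq i})},&\qquad
B_i&\coloneqq Bq^{\#_{\hat A}(w_{\leq i})+\#_{AB}(w_{\leq i})+\#_{CD}(w_{>i})},\\
D_i&\coloneqq Dq^{-\#_{\hat D}(w_{>i})},&
C_i&\coloneqq Cq^{\#_{\hat A}(w_{\leq i})+\#_{AC}(w_{\leq i})+\#_{BD}(w_{>i})}.
\end{aligned}
\end{equation}
For $i\geq1$, let $(x_i,y_i)$ be the two entries of $\sigma_i$ named by the type of the $i$th letter.
For instance, $(x_i,y_i)=(B_i,D_i)$ for the type $BD$.
These are exactly Hirose's shifted poles.
With $\nu\coloneqq k-\#_{AD}(w)$, put
\begin{gather*}
f_i(t)\coloneqq\frac{t}{t-x_i}-\frac{t}{t-y_i},\qquad
r_i(t)\coloneqq\frac{(t-A_i)(t-D_i)}{(t-B_i)(t-C_i)},\\
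p(t)\coloneqq t-A-D+\frac{AD}{t},\qquad
s(t)\coloneqq t-B-C+\frac{q^{\nu}BC}{t}.
\end{gather*}

\begin{definition}\label{def:L}
For an admissible word $w$ of length $k$, the \emph{iterated $q$-integral} of $w$ is
\[
L_q(w)\coloneqq\sum_{0\leq m_1\leq n_1\leq m_2\leq\cdots\leq m_k\leq n_k\leq N}\ \prod_{i=1}^kK_i(m_i,n_i)f_i(t_{n_i}),
\]
where
\[
K_i(m,n)\coloneqq\frac{\prod_{j=m+1}^{n}\bigl(\lambda_i+\mu_is(t_j)\bigr)r_{i-1}(t_j)}{\prod_{j=m}^{n}\bigl(1+\mu_ip(t_j)\bigr)}.
\]
\end{definition}

By admissibility, $A_i$ is not a lattice point for $i\geq1$, and $D_i$ is not a lattice point for $i\leq k-1$.
Hence the sum is well defined.
If $\lambda_i=\mu_i=0$ for all $i$, then $K_i(m,n)$ is Kronecker's delta and $L_q(w)$ is Hirose's sum.
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $N\geq0$ and every admissible word $w$, we have
\[
L_q(w)=L_q(\tau(w)).
\]
\end{theorem}

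This is an identity of rational functions, so it holds for all complex values at which no denominator vanishes.
For example, write $\{x,y\}_n\coloneqq t_n/(t_n-x)-t_n/(t_n-y)$.
For $w=(BC;\lambda,0)(AB;0,0)$, the theorem reads
\begin{multline*}
\sum_{0\leq m\leq n\leq l\leq N}\{qB,qC\}_n\{qA,q^2B\}_l\prod_{j=m+1}^n\frac{\lambda(t_j-A)(t_j-D/q^2)}{(t_j-B)(t_j-C)}\\
=\sum_{0\leq l\leq m\leq n\leq N}\{qC,D/q\}_l\{q^2B,q^2C\}_n\prod_{j=m+1}^n\frac{\lambda(t_j-qA)(t_j-D/q)}{(t_j-qB)(t_j-qC)}.
\end{multline*}

We next describe the classical limit.
After a M\"obius change of coordinate, any circular arc is an interval $\gamma=[A,D]$ with $0<A<D$.
Let $B,C$ be distinct nonzero complex numbers outside $\gamma$, and put
\[
r(t)\coloneqq\frac{(t-A)(t-D)}{(t-B)(t-C)},\qquad
\Omega(uv;\lambda,\mu)\coloneqq\frac{\omega_{u,v}}{1-\lambda r(t)}.
\]
Thus each value of $\lambda$ contributes the two solutions of $r(t)=1/\lambda$ as new punctures.
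For a word $w$, let $\Omega(w)$ be the tensor product of the forms of its letters.
We call a letter with complex parameters \emph{stable} if
\begin{equation}\label{eq:stable}
|\lambda r(t)+\mu p(t)|<|1+\mu p(t)|\qquad\text{for all }t\in\gamma.
\end{equation}
The form $\Omega(uv;\lambda,\mu)$ does not depend on $\mu$, whose only role is to make \eqref{eq:stable} attainable.

\begin{theorem}\label{thm:limit}
Let $w$ be an admissible word of length $k$ in stable letters, and let $q=(A/D)^{1/N}$.
Then
\[
\lim_{N\to\infty}(1-q)^kL_q(w)=\int_\gamma\Omega(w).
\]
\end{theorem}

Stable letters reach every configuration of punctures.
We extend $L_q$, $\tau$, and $\Omega$ linearly.

\begin{theorem}\label{thm:all}
Let $\varphi$ be a M\"obius transformation that maps $\gamma=[A,D]$ onto itself and exchanges $A$ and $D$.
Let $k\geq2$, and let $\omega_1,\dots,\omega_k$ be rational $1$-forms on $\bbP^1(\bbC)$ with simple poles, none of them in the open interval $(A,D)$.
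Assume that $\omega_1$ is regular at $A$ and $\omega_k$ is regular at $D$.
Then there are real numbers $B,C$ and a $\bbC$-linear combination $W$ of admissible words in stable letters such that
\[
\Omega(W)=\omega_1\otimes\cdots\otimes\omega_k,\qquad
\Omega(\tau(W))=(-\varphi^*\omega_k)\otimes\cdots\otimes(-\varphi^*\omega_1).
\]
Consequently, \eqref{eq:classical} is the limit of the finite identities $(1-q)^kL_q(W)=(1-q)^kL_q(\tau(W))$.
\end{theorem}

Letting $N\to\infty$ with $q$ fixed gives instead a duality of $q$-series in arbitrarily many variables (Corollary~\ref{cor:series}).
Our results do not settle the question, recalled in \cite{Seki}, of whether duality follows from the extended double shuffle relations.

The proof of Theorem~\ref{thm:main} is a form of the connected sum method of Seki and Yamamoto~\cite{SekiYamamoto}.
Seki's connector is a terminating ${}_4\phi_3$ series, and its first difference is a product \cite[Lemma~2.2]{Seki}.
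We keep only the factor of that product which depends on the sum of the two indices, and absorb the rest into a change of gauge.
This factor is the kernel of the $q$-Euler transformation, familiar from Bailey's lemma \cite{Bailey} and from the $q$-middle convolution \cite{SakaiYamaguchi}, and its intertwining property (Lemma~\ref{lem:adjoint}) is classical.
What we add is the observation that, in this gauge, $L_q(w)$ is a matrix coefficient of a product of inverses of first-order difference operators.
Any operator that is self-adjoint for the connector can be inserted in the product without destroying duality, and the weights $K_i$ come from such operators.
The argument does not use Seki's theorem, and so gives another proof of it.

\section{The connector}
In this section and the next, we fix an admissible word $w$ of length $k$ and put
\[
\theta\coloneqq q^{-1-\nu}\frac{AD}{BC}.
\]
Since $\nu$ is the same for $w$ and $\tau(w)$, so are $\theta$ and $s(t)$.

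Let $V$ be the space of functions on $\{0,1,\dots,N\}$ with values in the field generated by all the parameters.
A rational function $g(t)$ without poles on the lattice acts on $V$ by $(gF)(n)=g(t_n)F(n)$.
Define $(TF)(n)\coloneqq F(n-1)$, with $F(-1)\coloneqq0$, and
\[
X\coloneqq t\,(1-\theta T),\qquad Y\coloneqq(1-T)\,t^{-1}=t^{-1}(1-q^{-1}T).
\]
As usual, $(a;q)_j\coloneqq\prod_{l=0}^{j-1}(1-aq^l)$.

\begin{definition}[The connector]
Put $c_j\coloneqq(\theta;q)_j/(q;q)_j$ for $j\geq0$, and $c_j\coloneqq0$ for $j<0$.
The \emph{connector} is the function $(n,m)\mapsto c_{N-n-m}$.
It defines a symmetric bilinear form on $V$ by
\[
\langle F,F'\rangle\coloneqq\sum_{n,m=0}^NF(n)\,c_{N-n-m}\,F'(m).
\]
\end{definition}

\begin{lemma}\label{lem:adjoint}
For $F,F'\in V$, we have
\[
\langle TF,F'\rangle=\langle F,TF'\rangle,\qquad\langle XF,F'\rangle=AD\,\langle F,YF'\rangle.
\]
\end{lemma}
\begin{proof}
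We compare the coefficients of $F(n)F'(m)$, writing $j=N-n-m$.
In the first identity, both coefficients are $c_{j-1}$.
In the second, they are
\[
t_n(c_j-\theta q^{-1}c_{j-1})\qquad\text{and}\qquad\frac{AD}{t_m}(c_j-c_{j-1}).
\]
These expressions remain valid when $n=N$ or $m=N$, because then $c_{j-1}=0$.
Since $AD/t_m=q^{-j}t_n$, their equality amounts to $(1-q^j)c_j=(1-\theta q^{j-1})c_{j-1}$, which holds for every integer $j$.
\end{proof}

For a quadruple $\sigma=(a,b,c,d)$ of nonzero scalars with $ad=q\theta bc$, define
\begin{equation}\label{eq:P}
P_\sigma\coloneqq\frac{(t-a)(t-d)}{t}-\theta\,\frac{(t-b)(t-c)}{t}\,T
=X+ad\,Y-(a+d)+\theta(b+c)T.
\end{equation}
For parameters $\lambda,\mu$, define
\begin{equation}\label{eq:Q}
\begin{split}
Q_{\lambda,\mu}&\coloneqq\bigl(1+\mu p(t)\bigr)-\theta\bigl(\lambda+\mu s(t)\bigr)T\\
&=1-\lambda\theta T+\mu\bigl(X+AD\,Y-(A+D)+\theta(B+C)T\bigr).
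\end{split}
\end{equation}
The last equality uses $\theta q^\nu BC=AD/q$.

\begin{proposition}\label{prop:local}
Let $\sigma=(a,b,c,d)$ be as above.
Put $\varepsilon\coloneqq AD/(ad)$ and $\varepsilon\sigma\coloneqq(\varepsilon a,\varepsilon b,\varepsilon c,\varepsilon d)$.
Then
\[
\varepsilon\,\langle P_\sigma F,F'\rangle=\langle F,P_{\varepsilon\sigma}F'\rangle,\qquad
\langle Q_{\lambda,\mu}F,F'\rangle=\langle F,Q_{\lambda,\mu}F'\rangle.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:adjoint} and the symmetry of the form, passing to the other argument fixes $1$ and $T$ and exchanges $X$ with $AD\,Y$.
This fixes \eqref{eq:Q}.
It sends $\varepsilon P_\sigma$ to
\[
\varepsilon AD\,Y+X-\varepsilon(a+d)+\theta\varepsilon(b+c)T,
\]
which is $P_{\varepsilon\sigma}$ because $\varepsilon AD=\varepsilon^2ad$.
\end{proof}

\section{The connected sum}
We now express $L_q(w)$ by means of the connector and prove Theorem~\ref{thm:main}.
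A prime will mark the objects attached to $\tau(w)$.
For $0\leq i\leq k$, put
\[
p_i(t)\coloneqq\frac{(t-A_i)(t-D_i)}{t},\qquad s_i(t)\coloneqq\frac{(t-B_i)(t-C_i)}{t},\qquad\varepsilon_i\coloneqq\frac{AD}{A_iD_i},
\]
so that $r_i=p_i/s_i$.
By \eqref{eq:states}, $\sigma_i$ is obtained from $\sigma_{i-1}$ by multiplying some of its entries by $q$, according to the type of the $i$th letter:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
\text{type}&AB&AC&AD&BC&BD&CD\\\hline
\text{shifted entries}&B,D&C,D&\text{none}&A,B,C,D&A,B&A,C
\end{array}
\end{equation}

\begin{lemma}\label{lem:states}
For $0\leq i\leq k$, we have $A_iD_i=q\theta B_iC_i$ and $\sigma'_{k-i}=\varepsilon_i\sigma_i$.
For $1\leq i\leq k$, we have
\begin{equation}\label{eq:gauge}
p_i(qt)f_i(qt)=s_i(t)f_i(t)r_{i-1}(t).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:table}, the ratio $A_iD_i/(B_iC_i)$ is independent of $i$.
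For $i=0$ it equals $q^{-\nu}AD/(BC)=q\theta$.
Next, we have $\tau(w)_{\leq k-i}=\tau(w_{>i})$ and $\tau(w)_{>k-i}=\tau(w_{\leq i})$.
Moreover, $\tau$ exchanges $\#_{\hat A}$ with $\#_{\hat D}$, $\#_{AB}$ with $\#_{CD}$, and $\#_{AC}$ with $\#_{BD}$.
Since $\varepsilon_i=q^{\#_{\hat D}(w_{>i})-\#_{\hat A}(w_{\leq i})}$, the second assertion follows from \eqref{eq:states}.

The entries $A,D$ are shifted exactly when they are absent from the type, and $B,C$ exactly when they are present.
Hence
\begin{equation}\label{eq:pf}
p_i(t)f_i(t)=(x_i-y_i)\frac{(t-A_i)(t-D_i)}{(t-x_i)(t-y_i)}
=(x_i-y_i)\frac{\prod_{U\in\{A,D\}\text{ shifted}}(1-U_i/t)}{\prod_{U\in\{B,C\}\text{ shifted}}(1-U_i/t)},
\end{equation}
where the two products have the same number of factors.
Replacing $t$ by $qt$ changes each $U_i$ in these products into $U_{i-1}$.
It therefore multiplies $p_if_i$ by $r_{i-1}/r_i$, which is \eqref{eq:gauge}.
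\end{proof}

Put $P_i\coloneqq P_{\sigma_i}=p_i-\theta s_iT$ and $Q_i\coloneqq Q_{\lambda_i,\mu_i}$.
These operators are triangular.
Each $Q_i$ is invertible, and so is $P_i$ for $1\leq i\leq k-1$, by admissibility.
For $0\leq i\leq k-1$, the function $r_i$ does not vanish at $t_1,\dots,t_N$, and we define $G_i\in V$ by
\[
G_i(n)\coloneqq\prod_{j=1}^n\frac{\theta}{r_i(t_j)}.
\]
For the pointwise product on $V$, we have $\theta T(G_iF)=G_ir_iTF$.
It follows that
\begin{align}
P_i(G_iF)&=G_i\,p_i(1-T)F,\label{eq:PG}\\
Q_i(G_{i-1}F)&=G_{i-1}\bigl((1+\mu_ip)-(\lambda_i+\mu_is)r_{i-1}T\bigr)F.\label{eq:QG}
\end{align}
Taking $i=0$ and $F=1$ in \eqref{eq:PG}, and using $p_0(t_0)=0$, we obtain $P_0G_0=0$.

\begin{definition}[The connected sum]
The \emph{connected sum} of $w$ is
\[
Z(w)\coloneqq\bigl\langle Q_k^{-1}P_{k-1}^{-1}Q_{k-1}^{-1}\cdots P_1^{-1}Q_1^{-1}G_0,\ G'_0\bigr\rangle.
\]
\end{definition}

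\begin{proposition}[The transport relation]\label{prop:transport}
We have $Z(w)=\varepsilon_1\cdots\varepsilon_{k-1}Z(\tau(w))$.
\end{proposition}
\begin{proof}
Since $Q_i=Q'_{k+1-i}$, Proposition~\ref{prop:local} and Lemma~\ref{lem:states} give
\[
\langle Q_i^{-1}F,H\rangle=\langle F,(Q'_{k+1-i})^{-1}H\rangle,\qquad
\langle P_i^{-1}F,H\rangle=\varepsilon_i\langle F,(P'_{k-i})^{-1}H\rangle
\]
for $F,H\in V$.
Move the operators to the second argument one at a time, and then exchange the two arguments.
\end{proof}

\begin{lemma}[The boundary condition]\label{lem:boundary}
We have $L_q(w)=\kappa(w)Z(w)$, where
\[
\kappa(w)\coloneqq\frac{1}{G_0(N)}\prod_{i=1}^{k}f_i(D)\prod_{i=1}^{k-1}p_i(D).
\]
\end{lemma}
\begin{proof}
Let $K_i$ also denote the operator $(K_iF)(n)=\sum_{m\leq n}K_i(m,n)F(m)$.
It is the inverse of the bidiagonal operator in parentheses on the right of \eqref{eq:QG}.
Hence
\begin{equation}\label{eq:KQ}
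G_{i-1}K_iF=Q_i^{-1}(G_{i-1}F).
\end{equation}
Put $F_0\coloneqq1$ and $F_i\coloneqq(1-T)^{-1}f_iK_iF_{i-1}$.
Since $(1-T)^{-1}$ takes partial sums, $L_q(w)=F_k(N)$.

Let $1\leq i\leq k-1$.
By \eqref{eq:gauge} and $t_{n-1}=qt_n$, the quantity $p_i(t_n)f_i(t_n)G_i(n)/G_{i-1}(n)$ is independent of $n$.
Call it $\kappa_i$.
Then \eqref{eq:PG} and \eqref{eq:KQ} give
\[
P_i(G_iF_i)=G_ip_if_iK_iF_{i-1}=\kappa_iQ_i^{-1}(G_{i-1}F_{i-1}).
\]
Iterating, and applying \eqref{eq:KQ} once more with $i=k$, we find
\begin{equation}\label{eq:Lambda}
L_q(w)=\kappa_1\cdots\kappa_{k-1}\,\Lambda\bigl(Q_k^{-1}P_{k-1}^{-1}\cdots P_1^{-1}Q_1^{-1}G_0\bigr),\qquad
\Lambda(F)\coloneqq\sum_{n=0}^N\frac{f_k(t_n)}{G_{k-1}(n)}F(n).
\end{equation}

We claim that $\Lambda$ is proportional to $\langle\,\cdot\,,G'_0\rangle$.
The only zero on the diagonal of $P_k$ is $p_k(t_N)$, so the image of $P_k$ is a hyperplane.
It suffices to show that both functionals vanish on it.
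First, $\varepsilon_k\langle P_kF,G'_0\rangle=\langle F,P'_0G'_0\rangle=0$.
Second, the coefficient of $F(N)$ in $\Lambda(P_kF)$ is zero because $p_k(t_N)=0$.
For $n<N$, the coefficient of $F(n)$ is
\[
\frac{p_k(t_n)f_k(t_n)-s_k(t_{n+1})f_k(t_{n+1})r_{k-1}(t_{n+1})}{G_{k-1}(n)},
\]
which is zero by \eqref{eq:gauge}.
This proves the claim.

The coefficient of $F(N)$ in $\langle F,G'_0\rangle$ is $1$.
Thus the constant of proportionality is $f_k(D)/G_{k-1}(N)$.
Substituting it into \eqref{eq:Lambda} and evaluating each $\kappa_i$ at $n=N$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem:constant}
We have $\kappa(\tau(w))=\varepsilon_1\cdots\varepsilon_{k-1}\kappa(w)$.
\end{lemma}
\begin{proof}
For $x\notin q^{\bbZ}$ and $y\in xq^{\bbZ}$, define $[x,y]$ by the rules $[x,qx]=1-qx$ and $[x,y][y,z]=[x,z]$.
Define $e_i$ by $A_i/D_i=q^{e_i}$.
With $\alpha\coloneqq\#_{\hat A}(w)\geq1$ and $\delta\coloneqq\#_{\hat D}(w)\geq1$, we have $e_0=N+\delta$ and $e_k=N+\alpha$.

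Multiply \eqref{eq:pf} over $1\leq i\leq k$, divide by $p_k(t)=t(1-Aq^\alpha/t)(1-D/t)$, and set $t=D$.
This gives
\[
\prod_{i=1}^{k}f_i(D)\prod_{i=1}^{k-1}p_i(D)
=\frac{(q^{N+1};q)_{\alpha-1}(q^{-1};q^{-1})_{\delta-1}}{D\,[B_0/D,B_k/D]\,[C_0/D,C_k/D]}\prod_{i=1}^k(x_i-y_i).
\]
By the definition of $G_0$,
\[
\frac{1}{G_0(N)}=\frac{(q;q)_N(q^{-\delta};q^{-1})_N}{\theta^N[B_0/A,B_0/D]\,[C_0/A,C_0/D]}.
\]
Since $A_0=A$ and $D_k=D$, we obtain
\begin{equation}\label{eq:kappa}
\kappa(w)=\frac{(q;q)_{e_k-1}(q^{-1};q^{-1})_{e_0-1}}{D\theta^N\,[B_0/A_0,B_k/D_k]\,[C_0/A_0,C_k/D_k]}\prod_{i=1}^k(x_i-y_i).
\end{equation}

By Lemma~\ref{lem:states}, passing to $\tau(w)$ exchanges the subscripts $0$ and $k$ in the fraction in \eqref{eq:kappa}.
It replaces $x_i-y_i$ by $\varepsilon_{i-1}(\tilde x_i-\tilde y_i)$, where $(\tilde x_i,\tilde y_i)$ are the entries of $\sigma_{i-1}$ named by the dual of the $i$th type.
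Put $\chi(e)\coloneqq(-1)^{e-1}q^{e(e-1)/2}$, which equals $(q;q)_{e-1}/(q^{-1};q^{-1})_{e-1}$ for $e\geq1$.
We also have
\[
\frac{[B_0/A_0,B_k/D_k]}{[B_k/A_k,B_0/D_0]}=[B_0/A_0,B_k/A_k]\,[B_0/D_0,B_k/D_k],
\]
and likewise for $C$.
Therefore $\kappa(w)/\kappa(\tau(w))=\prod_{i=1}^kR_i/\varepsilon_{i-1}$, where
\[
R_i\coloneqq\frac{x_i-y_i}{\tilde x_i-\tilde y_i}\cdot\prod_{\substack{U\in\{B,C\}\\S\in\{A,D\}}}\left[\frac{U_{i-1}}{S_{i-1}},\frac{U_i}{S_i}\right]^{-1}\cdot\frac{\chi(e_i)}{\chi(e_{i-1})}.
\]
We compute $R_i$ from \eqref{eq:table}.
For the type $AB$,
\[
R_i=\frac{A_i-B_i}{C_{i-1}-D_{i-1}}\cdot\frac{1-C_{i-1}/D_{i-1}}{1-B_i/A_i}\cdot(-q^{1-e_{i-1}})=q.
\]
For the type $BD$,
\[
R_i=\frac{B_i-D_i}{A_{i-1}-C_{i-1}}\cdot\frac{1-C_{i-1}/A_{i-1}}{1-B_i/D_i}\cdot(-q^{e_{i-1}})=1.
\]
Exchanging $B$ and $C$ gives $R_i=q$ for $AC$ and $R_i=1$ for $CD$.
For $AD$ and $BC$, the ratios of the entries do not change, and $R_i$ is $1$ and $q$, respectively.
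Hence $\prod_iR_i=q^\delta=\varepsilon_0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:boundary}, Proposition~\ref{prop:transport}, and Lemma~\ref{lem:constant},
\[
L_q(w)=\kappa(w)Z(w)=\varepsilon_1\cdots\varepsilon_{k-1}\kappa(w)Z(\tau(w))=\kappa(\tau(w))Z(\tau(w))=L_q(\tau(w)).\qedhere
\]
\end{proof}

\section{The limits}
We begin with the limit in which the lattice fills the interval $\gamma=[A,D]$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The letter $M$ denotes constants independent of $N$ and of the summation indices.
As $N\to\infty$, we have $q\to1$, and $r_i\to r$ and $sr_i\to p$ uniformly on $\gamma$.
By \eqref{eq:stable} and compactness, there is $\eta<1$ such that
\begin{equation}\label{eq:Kbound}
|K_i(n-h,n)|\leq M\eta^h\qquad(0\leq h\leq n\leq N)
\end{equation}
for all large $N$.

If the $i$th type contains $A$, then $i>1$ and $A_i=Aq^l$ with $l\geq1$.
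If it contains $D$, then $i<k$ and $D_i=Dq^{-l}$ with $l\geq1$.
In these two cases, respectively,
\[
(1-q)\left|\frac{t_n}{t_n-A_i}\right|=\frac{1-q}{1-q^{n+l}}\leq\frac{D/A}{n+1},\qquad
(1-q)\left|\frac{t_n}{t_n-D_i}\right|=\frac{1-q}{q^{n-N-l}-1}\leq\frac{1}{N+1-n}.
\]
The terms with poles $B_i$ or $C_i$ are bounded, and $(N+1)(1-q)\to\log(D/A)$.
For $n_1\leq\cdots\leq n_k$, put $a_i\coloneqq(n_i+1)/(N+1)$ and $d_i\coloneqq(N+1-n_i)/(N+1)$.
Since $a_1\leq a_i\leq1$ and $d_k\leq d_i\leq1$, we obtain
\begin{equation}\label{eq:fbound}
\prod_{i=1}^k(N+1)(1-q)|f_i(t_{n_i})|\leq M\prod_{i>1}a_i^{-1}\prod_{i<k}d_i^{-1}\leq M\prod_{i=1}^k(a_id_i)^{-1+1/k}.
\end{equation}

For $z\in(0,1)^k$, put $n_i\coloneqq\lfloor(N+1)z_i\rfloor$ and $n_0\coloneqq0$.
Writing $m_i=n_i-h_i$ in Definition~\ref{def:L}, we have
\[
(1-q)^kL_q(w)=\sum_{h_1,\dots,h_k\geq0}\int_{(0,1)^k}\prod_{i=1}^k\mathbf{1}_{n_{i-1}\leq n_i-h_i}\,K_i(n_i-h_i,n_i)\,(N+1)(1-q)f_i(t_{n_i})\,\mathrm{d}z.
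\]
Since $a_i\geq z_i$ and $d_i\geq1-z_i$, the bounds \eqref{eq:Kbound} and \eqref{eq:fbound} dominate the integrand by
$M\prod_i\eta^{h_i}\bigl(z_i(1-z_i)\bigr)^{-1+1/k}$.
This is summable in $h$ and integrable in $z$.

Fix $h$ and a point $z$ with distinct coordinates, and put $\xi_i\coloneqq A(D/A)^{z_i}$.
Then $t_{n_i}\to\xi_i$, the product of the indicators tends to $\mathbf{1}_{z_1<\cdots<z_k}$, and
\[
K_i(n_i-h_i,n_i)\longrightarrow\frac{\bigl(\lambda_ir(\xi_i)+\mu_ip(\xi_i)\bigr)^{h_i}}{\bigl(1+\mu_ip(\xi_i)\bigr)^{h_i+1}}.
\]
The sum of the right-hand side over $h_i\geq0$ is $1/(1-\lambda_ir(\xi_i))$.
Finally, $\mathrm{d}\xi_i=\xi_i\log(D/A)\,\mathrm{d}z_i$, so $(N+1)(1-q)f_i(t_{n_i})\,\mathrm{d}z_i$ tends to $\omega_{u,v}(\xi_i)$, where $uv$ is the $i$th type.
Dominated convergence completes the proof.
\end{proof}

With $\mu=0$, stability requires $|\lambda r|<1$ on $\gamma$, which excludes punctures close to most of the path.
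The parameter $\mu$ removes this restriction.

\begin{lemma}\label{lem:stable}
Assume that $B$ and $C$ are real.
If $\lambda\in\bbC$ and $1-\lambda r$ has no zero on $\gamma$, then \eqref{eq:stable} holds for some $\mu\in\bbC$.
\end{lemma}
\begin{proof}
Since $r$ is real on $\gamma$, the values of $1-\lambda r$ on $\gamma$ form a compact line segment not containing $0$.
Hence there is $\zeta\in\bbC$ with $\operatorname{Re}\bigl(\bar\zeta(1-\lambda r)\bigr)\geq1$ on $\gamma$.
Take $\mu=-R\zeta$ with $R>0$.
As $p\leq0$ on $\gamma$,
\[
|1+\mu p|^2-|\lambda r+\mu p|^2=1-|\lambda r|^2+2R|p|\operatorname{Re}\bigl(\bar\zeta(1-\lambda r)\bigr)\geq1-|\lambda r|^2+2R|p|.
\]
The function $r^2/p$ is bounded on $\gamma$, so the right-hand side is at least $1$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The transformation $\varphi$ is an involution with real coefficients.
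Choose a real number $B\notin\gamma$ such that $B$ and $C\coloneqq\varphi(B)$ are distinct, finite, and nonzero.
Then $C\notin\gamma$.
The functions $r$ and $r\circ\varphi$ have the same divisor, and they take the same nonzero value at the fixed point of $\varphi$ in $(A,D)$.
Hence $r\circ\varphi=r$.
Since $\varphi^*\omega_{u,v}=-\omega_{\varphi(v),\varphi(u)}$, it follows that
\begin{equation}\label{eq:tauphi}
\Omega(\tau(\ell))=-\varphi^*\Omega(\ell)
\end{equation}
for every letter $\ell$.

Let $E\in\bbP^1(\bbC)$ lie outside $\gamma\cup\{B,C\}$, and put $\lambda\coloneqq1/r(E)$.
As $r$ has degree two, the divisor of $1-\lambda r$ is $(E)+(\varphi(E))-(B)-(C)$.
In particular, $1-\lambda r$ has no zero on $\gamma$, and Lemma~\ref{lem:stable} provides $\mu$ such that the letters $(uv;\lambda,\mu)$ are stable.
The forms $\Omega(BC;\lambda,\mu)$ and $\Omega(AB;\lambda,\mu)$ have the divisors
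\[
-(E)-(\varphi(E))\qquad\text{and}\qquad(C)-(A)-(E)-(\varphi(E)).
\]
They are therefore a basis of the two-dimensional space of forms whose poles are bounded by $(A)+(E)+(\varphi(E))$.
This holds also when $\varphi(E)=E$.
Thus $\omega_{A,E}$ is a linear combination of them.
In the same way, $\omega_{E,D}$ is a linear combination of $\Omega(BC;\lambda,\mu)$ and $\Omega(CD;\lambda,\mu)$.
The letters $(uv;0,0)$ are stable as well, and they supply the forms with poles in $\{A,B,C,D\}$.

By hypothesis, $\omega_1$ is a linear combination of forms $\omega_{E,D}$ with $E\notin\gamma$.
Hence $\omega_1=\Omega(W_1)$ for a linear combination $W_1$ of stable letters of the types $BC$, $BD$, $CD$.
Similarly, $\omega_k=\Omega(W_k)$ with stable letters of the types $AB$, $AC$, $BC$.
For $1<i<k$, the form $\omega_i$ is a linear combination of $\omega_{A,D}$ and forms $\omega_{A,E}$ with $E\notin\gamma$, so $\omega_i=\Omega(W_i)$ with stable letters.
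The concatenation $W\coloneqq W_1\cdots W_k$ is a linear combination of admissible words, and it has the required properties by \eqref{eq:tauphi}.
The last assertion follows from Theorems~\ref{thm:main} and~\ref{thm:limit}.
\end{proof}

We finally keep $q$ fixed.
Let $0<|q|<1$, $B,C\in\bbC^\times\setminus q^{\bbZ}$, and $D=1$.
Let $w$ be an admissible word with arbitrary $\lambda_i\in\bbC$ and with all $\mu_i=0$.
Setting $A=0$ in $f_i$ and $r_i$, define
\[
\operatorname{Li}_q(w)\coloneqq\sum_{m_1\geq n_1\geq m_2\geq\cdots\geq m_k\geq n_k\geq0}\ \prod_{i=1}^k\Biggl(\lambda_i^{m_i-n_i}f_i(q^{n_i})\prod_{j=n_i}^{m_i-1}r_{i-1}(q^j)\Biggr).
\]

\begin{corollary}\label{cor:series}
This series converges absolutely, and $\operatorname{Li}_q(w)=\operatorname{Li}_q(\tau(w))$.
\end{corollary}
\begin{proof}
Take $A=q^N$ in Definition~\ref{def:L} and replace every summation index $n$ by $N-n$.
Since $t_{N-n}=q^n$, each term tends to the corresponding term of $\operatorname{Li}_q(w)$ as $N\to\infty$.
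For $0\leq j\leq N$, we have $|f_i(q^j)|\leq M$ and $|r_i(q^j)|\leq M|q|^j$, with $M$ independent of $N$ and $j$.
Because the first type does not contain $A$, we also have $|f_1(q^j)|\leq M|q|^j$.
With $h_i=m_i-n_i$, the terms are therefore bounded by
\[
M^k|q|^{n_1}\prod_{i=1}^k(M|\lambda_i|)^{h_i}|q|^{h_i(h_i-1)/2}.
\]
This is summable over $h_1,\dots,h_k\geq0$ and $n_1\geq\cdots\geq n_k\geq0$.
Hence $L_q(w)\to\operatorname{Li}_q(w)$, and the corollary follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The construction is not limited to rational forms.
When all $\mu_i$ vanish, both sides of Theorem~\ref{thm:main} are polynomials in $\lambda_1,\dots,\lambda_k$.
We may thus replace $\lambda_i^h$ by the $h$th coefficient of any power series $g_i$.
If the radius of convergence of each $g_i$ exceeds $\max_\gamma|r|$, the proof of Theorem~\ref{thm:limit} applies with the geometric series replaced by $g_i(r)$.
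The limit is then the duality for the forms $g_i(r(t))\,\omega_{u,v}$.
\end{remark}

\end{document}
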